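# Separating Duration Dependence from Nonstationarity in Hidden Semi-Markov Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hidden semi-Markov model may fit better than a hidden Markov model because regimes age, or only because transition probabilities change over time. We determine when the two explanations can be told apart without a model for the time variation. The data are a fixed number of records of length $T$ that share the same unknown transition laws. For regular parametric emissions, we obtain minimax rates for every number of records and every complexity of the time variation. When this variation is unrestricted, a time-constant duration effect cannot be estimated from one record, but is estimable at rate $T^{-1/2}$ from two. An arbitrary duration effect requires exactly four. If the time variation has zero entropy, one record suffices: a single procedure recovers the transition laws and, for sojourns with geometric tails, attains the oracle clustering error. Recovery fails under every positive entropy bound. For nonparametric emissions, exactly two records are needed to identify a persistent hidden Markov model's emissions under arbitrary time-varying transitions, and exactly four to test it against semi-Markov alternatives. If the emissions of its $K$ states also drift arbitrarily, exactly $2K+2$ records are needed to detect excess memory.

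*Keywords:* Explicit-duration model; Identifiability; Incidental parameters; Minimax rate; Regime switching.

## 1 Introduction

Long sequences of environmental, physiological and behavioral measurements are often described through a small number of latent regimes. The probability of leaving a regime can depend on two clocks: the time already spent in it, and calendar time. Dependence on the first is a property of the regime, and is represented by hidden semi-Markov models (HSMMs; Guédon, 2003). Dependence on the second reflects external forcing, and is represented by inhomogeneous hidden Markov models (HMMs). Both produce non-geometric run lengths.

The confounding matters in practice. Koslik et al. (2023) show that periodic transitions can account for much of the departure from geometric sojourns. Suherlan, Porcu and Maruotti (2026) cluster daily pollution curves from four stations and find that an HSMM outperforms a homogeneous HMM, but is overtaken by an HMM with monthly transitions. They leave open whether duration dependence remains once seasonality is accounted for. Models containing both clocks have been developed (Koslik, 2024; Racca et al., 2026), but the calendar effect must be specified through covariates, and omitted variation can again be mistaken for a duration effect. Unrestricted calendar effects have been treated for observed states and many individuals (Imbens, 1994).

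A related gap concerns the theory of hidden-state models. Nonparametric identifiability is known for homogeneous chains (Gassiat, Cleynen and Robin, 2016; Alexandrovich, Holzmann and Leister, 2016). Consistency under inhomogeneity has been established for particular forms, including a known period (Touron, 2019), vanishing perturbations (Diehn, Munk and Rudolf, 2019) and polynomial trends (Lehéricy and Touron, 2021). These results do not say what can be learned when the form is unknown.

We answer this question for a fixed number of long parallel records. Each threshold in Table 1 is attained by an explicit procedure, and none can be lowered.

**Table 1.** Number of records required.

| Target | Time variation | Emissions | Records | Theorem |
|---|---|---|---|---|
| Transition laws and optimal clustering | zero entropy | parametric | 1 | 2 |
| Constant or mean duration effect | arbitrary | parametric | 2 | 1 |
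| Arbitrary duration effect | arbitrary | parametric | 4 | 1 |
| Emissions of a persistent HMM | arbitrary | nonparametric | 2 | 3 |
| HMM against HSMM | arbitrary | nonparametric | 4 | 3 |
| HMM against excess memory | arbitrary | nonparametric, drifting | $2K+2$ | 4 |

Several ingredients are borrowed. For observed, independent contingency tables, the two-sample device is that of Mantel and Haenszel (1959). The role of four samples per stratum was found by Canonne et al. (2018), whose three-moment construction we use in Appendix B. Unbiased inversion of the emission channel is standard in denoising (Weissman et al., 2005). The separation of zero-entropy signals from noise goes back to Furstenberg (1967); see also Lev, Peled and Peres (2015) and McGoff and Nobel (2020). Renewal processes that are also doubly stochastic were studied by Kingman (1964). We also use complexity penalties (Barron and Cover, 1991), random codebooks (Wyner, 1975), second compound matrices (De Lathauwer, 2006) and a degree argument related to that of Vandermeulen and Scott (2019).

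Section 2 introduces the model, Section 3 gives the minimax rates and the single-record theory, Section 4 removes the parametric assumption, and Section 5 concludes. Proofs are in the appendices.

## 2 Calendar-dependent hidden semi-Markov models

### 2.1 Parallel records

We observe $Y_{it}$ for $i=1,\dots,N$ and $t=1,\dots,T$. The observations take values in a countably generated measurable space, and may be curves or their basis coefficients. The record index is omitted when possible. The latent state is $S_t\in[K]=\{1,\dots,K\}$, with $K\ge2$. Its age satisfies $A_{t+1}=A_t+1$ if $S_{t+1}=S_t$, and $A_{t+1}=1$ otherwise. Given the latent history, with $(S_t,A_t)=(k,a)$, the next state is $h$ with probability
$$q_t(h\mid k,a).$$

A *calendar* $q$ consists of these transition laws and a law for $(S_1,A_1)$. The latter is arbitrary, so the first sojourn may be left-censored. A calendar is *Markov* if $q_t$ does not depend on $a$, and *homogeneous* if it does not depend on $t$. We write $\lambda_t(k,a)=1-q_t(k\mid k,a)$ for the hazard.

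Given the states, the observations are independent, with law $F_k$ in state $k$. The records are independent and share the calendar and the emissions. Bounds that are uniform in the calendar also cover, by conditioning, records driven by a common exogenous random environment.

### 2.2 Assumptions and emission families

**Assumption 1.**

- **(A1)** All transition probabilities are at least $\delta$, where $0<\delta<1/K$.
- **(A2)** There is a known feature map $\psi$ with values in $[-1,1]^m$ and $\psi_1\equiv1$ such that the $m\times K$ matrix $\Phi$ with columns $\int\psi\,dF_k$ has $K$-th singular value $\sigma_K(\Phi)\ge\kappa>0$.
- **(A3)** There is an estimator with $\mathbb E\|\widehat\Phi-\Phi\|^2\le C_0/T$, uniformly over the calendars and emissions considered.

Conditions (A1) and (A2) are in force throughout. Condition (A2) quantifies linear independence of the emissions. Condition (A3) is used only in Section 3, and holds whenever the corresponding finite mixture is regular.

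**Lemma 1.** *Let the emission densities $f_k(\cdot;\theta)$ be continuously differentiable in $L^1$ on a neighborhood of a compact set $\Theta\subset\mathbb R^d$. Suppose that $(w,\theta)\mapsto\sum_kw_kf_k(\cdot;\theta)$ is injective on $[\delta,1]^K\times\Theta$, with injective derivative. Then (A2) holds for some $\psi$. Moreover, one record gives an estimator with $\mathbb E\|\hat\theta-\theta\|^2\le C/T$, and (A3) holds.*

With labels fixed by the choice of $\Theta$, this covers distinct Gaussian emissions (Yakowitz and Spragins, 1968; Ho and Nguyen, 2016), including those with state-specific functional subspaces. It also covers contaminated-Gaussian emissions with distinct means, viewed as a mixture of $2K$ Gaussians.

### 2.3 Duration effects

Fix a largest age of interest $r\ge2$. For $k,h\in[K]$ and $2\le a\le r$, put
$$c_t(k,a,h)=\Pr(S_t=k,A_t=a)\Pr(S_t=k,A_t=1)\{q_t(h\mid k,a)-q_t(h\mid k,1)\}.$$
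This compares two ages at the same calendar time, and vanishes for every Markov calendar. We write $\operatorname{ave}$ for the average over those $t$ for which all times involved lie in $\{2,\dots,T\}$. For such $t$, the two probability weights are bounded below by (A1). The *mean effect* and the *total effect* are
$$\mu=\operatorname{ave}c_t,\qquad \Delta=\bigl(\operatorname{ave}\|c_t\|^2\bigr)^{1/2}.$$
The total effect also registers duration dependence whose sign changes over time.

Norms are Euclidean. Positive constants $c,C$ may depend on $K,N,m,r,\delta,\kappa$ and $C_0$, but not on $T$ or the calendar.

## 3 Inference on duration effects

### 3.1 Minimax rates

Prior knowledge of the time variation is represented by a set $\mathcal C$ of candidate calendars. For a target $\tau$, let
$$\mathcal R(\tau)=\sup_{\mathcal C:\ \log|\mathcal C|\le H}\ \inf_{\hat\tau}\ \sup_{q\in\mathcal C,\,F}\ \mathbb E\|\hat\tau-\tau\|,$$
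where $F$ ranges over an emission family satisfying (A2) and (A3).

**Theorem 1 (Minimax rates).** *Under Assumption 1, for all sufficiently large $T$ and all $1\le H\le T$, the risks have the following orders, with constants independent of $H$.*

| | $N=1$ | $N=2,3$ | $N\ge4$ |
|---|---|---|---|
| $\mathcal R(\mu)$ | $T^{-1/2}+H/T$ | $T^{-1/2}$ | $T^{-1/2}$ |
| $\mathcal R(\Delta)$ | $(H/T)^{1/2}$ | $(H/T)^{1/2}$ | $\min\{(H/T)^{1/2},T^{-1/4}\}$ |

*The entries with $H=T$ also give the minimax risks over all calendars. Every lower bound holds with known emissions, and already for testing Markov calendars against an effect of the stated order.*

With one record and no restriction, the confounding is exact. Appendix B exhibits a homogeneous HSMM with non-geometric sojourns whose law equals a mixture of inhomogeneous HMM laws. A second record removes the entire cost of the unknown calendar from the rate for $\mu$.

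**Corollary 1.** *Consider the submodel*
$$\operatorname{logit}\lambda_t(k,a)=\alpha_t(k)+\beta_k(a),\qquad\beta_k(1)=0.$$
*The duration profile $(\beta_k(a))_{k\le K,\,a\le r}$ has the same minimax rates as $\mu$. In particular, with unrestricted $\alpha_t(k)$, it is estimable at rate $T^{-1/2}$ from two records and is not consistently estimable from one.*

### 3.2 Estimators and computation

Let $\pi_t$ be the probability vector of the word $(S_{t-r},\dots,S_{t+1})$. This word determines every event in the definition of $c_t$, so $c_t=B(\pi_t,\pi_t)$ for a fixed bilinear map $B$. Let $G$ be the pseudoinverse of $\Phi$. Since $\mathbb E\{G\psi(Y_t)\mid S_t=k\}$ is the $k$-th unit vector,
$$Z_{it}=\bigotimes_{s=t-r}^{t+1}G\psi(Y_{is})\qquad\text{satisfies}\qquad\mathbb EZ_{it}=\pi_t .$$
Let $\widehat G$ be the pseudoinverse of $\widehat\Phi$ if $\sigma_K(\widehat\Phi)\ge\kappa/2$, and zero otherwise, and define $\widehat Z_{it}$ accordingly. With two and four records, respectively, we use
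$$\hat\mu=\operatorname{ave}B(\widehat Z_{1t},\widehat Z_{2t}),\qquad
\widehat\Delta^2=\Bigl[\operatorname{ave}\bigl\langle B(\widehat Z_{1t},\widehat Z_{2t}),B(\widehat Z_{3t},\widehat Z_{4t})\bigr\rangle\Bigr]_+.\tag{1}$$
Given $\widehat\Phi$, these cost $O(T)$ operations and do not use $\mathcal C$.

With one record, take a finite set of candidate sequences $p=(p_t)$ with entries in $[0,1]$, and weights $L(p)$ with $\sum_pe^{-L(p)}\le1$. For a sufficiently large constant $C_*$, set
$$\hat\pi\in\arg\min_p\Bigl\{\sum_t\|\widehat Z_{1t}-p_t\|^2+C_*L(p)\Bigr\},\tag{2}$$
$$\tilde\mu=\operatorname{ave}\bigl\{B(\hat\pi_t,\widehat Z_{1t})+B(\widehat Z_{1t},\hat\pi_t)-B(\hat\pi_t,\hat\pi_t)\bigr\}.\tag{3}$$

### 3.3 Estimation and clustering from a single record

For consistency, the class $\mathcal C$ need not be known. Compare transition laws by
$$d(q_t,q'_t)=\sum_{a\ge1}2^{-a}\max_{k,h}|q_t(h\mid k,a)-q_t'(h\mid k,a)|.$$
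An infinite calendar has *entropy at most* $h_0$ if, for every $\epsilon>0$, there are a length $b$, a set of at most $e^{(h_0+\epsilon)b}$ blocks of $b$ transition laws, and a concatenation $q'$ of these blocks such that $\limsup_T\operatorname{ave}d(q_t,q'_t)\le\epsilon$.

Periodic calendars of any period and almost periodic calendars have zero entropy. So do all calendars with $\operatorname{ave}d(q_t,q_{t+1})\to0$, which include slow drifts and any $o(T)$ abrupt changes. Continuous functions of finitely many such sequences have zero entropy as well.

**Theorem 2 (Zero entropy).** *Let $N=1$ and let Assumption 1 hold.*

*(a) There is one estimator, computable from $\widehat\Phi$ in $T^{1+o(1)}$ operations, such that for every zero-entropy calendar, all $k,h$ and all $a\le r$,*
$$\operatorname{ave}\mathbb E|\hat q_t(h\mid k,a)-q_t(h\mid k,a)|\to0 .$$

*(b) Suppose also that $q_t(\cdot\mid k,a)$ is constant in $a\ge r$, and that the emissions are as in Lemma 1, with densities that are positive and pointwise continuous in $\theta$. Then the maximum a posteriori labels $\widehat S_t$ computed from $(\hat q,\hat\theta)$ satisfy*
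$$\operatorname{ave}\bigl\{\Pr(\widehat S_t\ne S_t)-\Pr(S_t^\ast\ne S_t)\bigr\}\to0,$$
*where $S_t^\ast$ is the Bayes label based on the whole record, the true calendar and the true emissions.*

*(c) For every $h_0>0$, no estimator has the consistency property in (a) for all calendars of entropy at most $h_0$, even with three records and known emissions.*

The restriction in (b) is the geometric-tail specification commonly used to fit HSMMs (Langrock and Zucchini, 2011).

## 4 Unrestricted emissions

We now drop (A3). A calendar is *persistent* if $q_t(k\mid k,a)\ge3/4$ for all $t,k,a$. We write $\Lambda^nM$ for the matrix of $n\times n$ minors of $M$, and $y\wedge z=(y_az_b-y_bz_a)_{a<b}$.

### 4.1 Time-constant nonparametric emissions

An *explicit-duration* calendar has $q_t(h\mid k,a)=\lambda_t(k,a)p_t^\ast(k,h)$ for $h\ne k$. Two quantities measure its departure from geometric sojourns in state $k$. First, for $a\le r$, put
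$$z_a=\lambda_{t-1}(k,a),\qquad y_a=(1-z_a)\lambda_t(k,a+1),\qquad D_t^-(k)=\|y\wedge z\|^2 .$$
Second, let $b_j$ be the law of the number of consecutive times spent in $k$ from $t+1$ onward, truncated at $r$, given $(S_{t+1},A_{t+1})=(k,j)$. Put $D_t^+(k)=\|b_1\wedge b_2\|^2$. Our alternatives are the explicit-duration calendars with
$$\operatorname{ave}D_t^-(k)D_t^+(h)\ge\epsilon\qquad\text{for all }k\ne h.\tag{4}$$

In a homogeneous model with sojourn masses $\varphi_k$, we have $y_a/z_a=\varphi_k(a+1)/\varphi_k(a)$. Each of $D^-$ and $D^+$ therefore vanishes for all $r$ exactly when $\varphi_k$ is geometric. Every homogeneous model whose sojourns are all non-geometric thus satisfies (4) for some $r$ and $\epsilon$.

**Theorem 3 (Nonparametric identification and testing).**

*(a) From two records, there are estimators such that $\Pr(\widehat K=K)\to1$ and, up to a common permutation of labels,*
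$$\widehat F_k(E)-F_k(E)=O_P(T^{-1/2})$$
*for every measurable set $E$. This holds uniformly over all persistent Markov calendars and all emissions satisfying (A2).*

*(b) One record does not suffice. Let $K=2$, $\delta<1/4$ and $F_1\ne F_2$. There is a homogeneous persistent HMM with these emissions whose law equals a mixture of persistent inhomogeneous HMMs with one fixed pair $\{F_1',F_2'\}\ne\{F_1,F_2\}$.*

*(c) For given $K$ and $r$, there is a test based on four records whose error probabilities tend to zero uniformly over all Markov calendars, all alternatives (4) with fixed $\epsilon>0$, and all emissions satisfying (A2). For small $\epsilon$, no such test exists with three records.*

**Remark 1.** A condition on more than one state cannot simply be dropped from (4). Take a homogeneous persistent two-state HMM with $F_1=(1-\eta)F_0+\eta F_2$. Relabel as state 2 each visit to state 1 whose observation is drawn from $F_2$. The new label 1 is a regeneration state, so the same data follow an HSMM with emissions $(F_0,F_2)$, geometric sojourns in state 1 and non-geometric sojourns in state 2.

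### 4.2 Drifting emissions

Let the emissions $F_{t,k}$ now vary arbitrarily with $t$, subject to (A2) at each time. An *extended* calendar may depend on $S_{t-3},S_{t-2},S_{t-1}$ as well as on $(S_t,A_t)$, still subject to (A1). Define
$$V_t=\mathbb E\Bigl[\{\psi(Y_{t-2})\otimes\psi(Y_{t-1})\otimes\psi(Y_t)\}\{\psi(Y_{t+1})\otimes\psi(Y_{t+2})\}^\top\Bigr]$$
and the *excess memory* $\Gamma=\operatorname{ave}\|\Lambda^{K+1}V_t\|^2$.

**Theorem 4 (Drifting emissions).**

*(a) Every Markov calendar has $\Gamma=0$. Every persistent semi-Markov calendar has*
$$\Gamma\ge c\operatorname{ave}g_t^2g_{t+1}^2,\qquad g_t=\min_k|\lambda_t(k,2)-\lambda_t(k,1)|.$$

*(b) With $2K+2$ records, $\Gamma$ is estimable with mean squared error $O(1/T)$, uniformly over extended calendars and drifting emissions.*

*(c) Suppose that some emissions satisfy (A2) strictly. With $2K+1$ records and small $\epsilon>0$, no test of Markov calendars against extended calendars with $\Gamma\ge\epsilon$ has uniformly vanishing errors.*

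## 5 Conclusion

Duration dependence can be separated from nonstationarity without modeling the latter. One record is enough when the time variation has zero entropy. Otherwise replication is necessary, but a bounded amount suffices, even with nonparametric or drifting emissions. In a design with four stations and two regimes, such as that of Suherlan, Porcu and Maruotti (2026), four records meet the requirement of Theorem 3 if the shared weather acts only through the transitions. Theorem 4 requires six if it also acts on the emissions.

The results have limits. The records must share their calendar and be independent given it. Condition (A1) excludes sojourns with bounded support or hazards tending to one, although under (A3) the upper bounds of Theorem 1 use it only through geometric forgetting. The constants deteriorate with $r$, and finite-sample performance has not been studied. The lower bound in Theorem 4 uses memory more general than semi-Markov, so the exact threshold for purely semi-Markov alternatives with drifting emissions remains open.

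## Appendix A. Auxiliary lemmas

**Lemma 2 (Concentration).** *Fix $w$. Let $U_t$ be a function of the observations of all records at times $t-w,\dots,t+w$, with $|U_t|\le v_t$. Then, for all real $s$,*
$$\mathbb E\exp\Bigl\{s\sum_t(U_t-\mathbb EU_t)\Bigr\}\le\exp\Bigl(C_ws^2\sum_tv_t^2\Bigr).$$
*The same holds for extended calendars and drifting emissions.*

*Proof.* From any history, the next four states are $(2,2,2,1)$ with probability at least $\delta^4$. This word determines everything on which later transitions depend. The augmented chain therefore satisfies Doeblin's condition and forgets its initial value at a geometric rate $\gamma<1$, uniformly in the calendar.

Reveal the latent and observed variables of all records in time order, and let $d_j$ be the $j$-th martingale difference of $\sum_tU_t$. Terms with $t+w<j$ do not contribute to $d_j$, and forgetting gives
$$|d_j|\le C_w\sum_{t\ge j-w}v_t\gamma^{t-j}.$$
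Young's convolution inequality yields $\sum_j\|d_j\|_\infty^2\le C_w\sum_tv_t^2$. Hoeffding's lemma, applied successively to the $d_j$, completes the proof. ∎

We repeatedly use the following consequence, which we call *replication*. Consider the time average of a fixed polynomial of degree at most $N$ in the expectations of bounded window statistics. In each monomial, replace the factors by the corresponding statistics from different records. The resulting estimator is unbiased by independence, and has mean squared error $O(1/T)$ by Lemma 2.

For sequences, write $\|p\|^2=\sum_t\|p_t\|^2$. The definition of $\widehat G$ and (A3) imply that $\widehat Z_{it}$ is bounded and
$$\mathbb E\max_{i,t}\|\widehat Z_{it}-Z_{it}\|^2\le C/T.\tag{A.1}$$

**Lemma 3 (Penalized least squares).** *Let $\rho=1+\min_p\{\|p-\pi\|^2+L(p)\}$. The estimator (2) satisfies $\mathbb E\|\hat\pi-\pi\|^2\le C\rho$. For each fixed bilinear form $\mathsf b$,*
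$$\mathbb E\Bigl|\sum_t\mathsf b(\hat\pi_t-\pi_t,\widehat Z_{1t}-\pi_t)\Bigr|\le C_{\mathsf b}\,\rho .$$

*Proof.* By Lemma 2, for a sufficiently small $s>0$ and each fixed $p$,
$$\mathbb E\exp\Bigl[s\Bigl\{\Bigl|\sum_t\mathsf b(p_t-\pi_t,Z_{1t}-\pi_t)\Bigr|-\tfrac1{16}\|p-\pi\|^2\Bigr\}\Bigr]\le2 .$$
Multiply by $e^{-L(p)}$ and sum over $p$. Together with (A.1) and the Cauchy–Schwarz inequality, this gives a random variable $\Xi\ge0$ with $\mathbb E\Xi\le C_{\mathsf b}$ such that, simultaneously for all $p$,
$$\Bigl|\sum_t\mathsf b(p_t-\pi_t,\widehat Z_{1t}-\pi_t)\Bigr|\le\tfrac18\|p-\pi\|^2+C_{\mathsf b}L(p)+\Xi.\tag{A.2}$$
By (2), for every $p$,
$$\|\hat\pi-\pi\|^2+C_*L(\hat\pi)\le\|p-\pi\|^2+C_*L(p)+2\langle\hat\pi-p,\widehat Z_1-\pi\rangle .$$
Apply (A.2) with the inner product, at $\hat\pi$ and at $p$. For large $C_*$, this gives $\mathbb E\{\|\hat\pi-\pi\|^2+L(\hat\pi)\}\le C\rho$. Applying (A.2) at $\hat\pi$ then proves the second assertion. ∎

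*Proof of Lemma 1.* Let $\psi_1\equiv1,\psi_2,\dots$ be the indicators of a countable generating algebra. Write $\vartheta=(w,\theta)$, and let $f_\vartheta$ be the mixture. Suppose that for each $n$ there are $\vartheta_n\ne\vartheta_n'$ with
$$\max_{j\le n}\Bigl|\int\psi_j(f_{\vartheta_n}-f_{\vartheta_n'})\Bigr|\le\|\vartheta_n-\vartheta_n'\|/n .$$
Along a subsequence, both points and their normalized difference converge. Distinct limits contradict injectivity, and equal limits give a unit vector in the kernel of the derivative. Hence, for some $m$, the first $m$ features satisfy
$$\|\Phi(\theta)w-\Phi(\theta')w'\|\ge c\|\vartheta-\vartheta'\|.$$
Varying $w$ alone gives (A2). The statistic $\operatorname{ave}\psi(Y_{1t})$ has mean $\Phi(\theta)\bar w$ with $\bar w\in[\delta,1]^K$, and variance $O(1/T)$ by Lemma 2. Minimum-distance estimation therefore gives the bound for $\hat\theta$. Finally, take $\widehat\Phi=\Phi(\hat\theta)$. ∎

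## Appendix B. Proof of the minimax theorem

### B.1 Upper bounds

Replication and (A.1) show that the estimators (1) of $\mu$ and $\Delta^2$ have expected error $O(T^{-1/2})$. Since $|\widehat\Delta-\Delta|\le|\widehat\Delta^2-\Delta^2|^{1/2}$, the error for $\Delta$ is $O(T^{-1/4})$.

For one record, use in (2) the sequences $\pi$ generated by $\mathcal C$, with $L\equiv H$. Then $\rho\le2H$ in Lemma 3. The plug-in estimator of $\Delta$ has error at most $CT^{-1/2}\|\hat\pi-\pi\|$, whose expectation is $O\{(H/T)^{1/2}\}$.

For (3), put $u_t=\hat\pi_t-\pi_t$ and $v_t=\widehat Z_{1t}-\pi_t$. Bilinearity gives
$$\tilde\mu-\mu=\operatorname{ave}\{B(\pi_t,v_t)+B(v_t,\pi_t)\}+\operatorname{ave}\{B(u_t,v_t)+B(v_t,u_t)-B(u_t,u_t)\}.$$
The first average has expected norm $O(T^{-1/2})$ by Lemma 2 and (A.1). The second has expected norm $O(H/T)$ by Lemma 3. Over the class of all calendars, the entries of constant order are attained by the zero estimator.

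### B.2 Lower bounds

It suffices to construct two priors on a common set of at most $e^H$ calendars. The first is supported on Markov calendars, the second on calendars with an effect of the stated order, and the two data laws must be within $1/2$ in total variation. A $\chi^2$-divergence of at most 1 is enough.

In every construction, $S_1$ is uniform and each switch has a uniformly chosen destination. The data are then a fixed randomization of the indicators $\xi_t=\mathbf 1\{S_{t+1}\ne S_t\}$, so we need only compare the laws of these indicators. Fix $p\in((K-1)\delta,1-\delta)$. Hazards sufficiently close to $p$ satisfy (A1).

*Step 1: the parametric term.* Compare the hazards $p$ and $p+\epsilon\mathbf 1\{a=1\}$. Their Kullback–Leibler divergence is at most $CT\epsilon^2$, while the second has $\|\mu\|,\Delta\ge c\epsilon$. Thus both risks are at least $cT^{-1/2}$. This settles bounded $H$, and we now assume that $H$ exceeds a large constant. Put $M=\lfloor e^H\rfloor-1$.

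*Step 2: exact confounding in one record.* Let $(\eta_t)_{t\in\mathbb Z}$ be independent uniform signs. For a finite set $I$, let $n(I)$ count the $t$ with $\{t,t+1\}\subset I$. Collecting the factors that contain each sign gives
$$\mathbb E\prod_{t\in I}(1+\sigma\eta_t)(1\pm\sigma\eta_{t+1})=(1\pm\sigma^2)^{n(I)}.\tag{B.1}$$
Let $P_\eta$ make the $\xi_t$ independent, with means $p_t=p(1+\sigma\eta_t)(1+\sigma\eta_{t+1})$. Each $P_\eta$ comes from a Markov calendar. Under the stationary mixture $Q=\mathbb E_\eta P_\eta$,
$$\mathbb E_Q\prod_{t\in I}\xi_t=p^{|I|}(1+\sigma^2)^{n(I)}.$$
These moments factorize at any $t\in I$, so the past and future are independent given $\xi_t=1$. Hence $Q$ is a stationary renewal law, and comes from a homogeneous semi-Markov calendar.

The hazards of $Q$ are conditional expectations of $p_t$, so they lie within $3\sigma$ of $p$. The first two are
$$\lambda(1)=p(1+\sigma^2),\qquad\lambda(2)=\frac{p-\lambda(1)^2}{1-\lambda(1)}.$$
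Therefore $\lambda(1)-\lambda(2)=p\sigma^2/\{1-\lambda(1)\}$, and $\|\mu\|\ge c\sigma^2$.

*Step 3: reducing the number of calendars.* Restrict the laws to the observation window. Under both $P_\eta$ and $Q$, every successive conditional probability of a switch is within $3\sigma$ of $p$. Consequently $\mathbb E_Q(dP_\eta/dQ)^2\le e^{CT\sigma^2}$. For independent sequences $\eta^1,\dots,\eta^M$,
$$\mathbb E\,\chi^2\Bigl(M^{-1}\sum_jP_{\eta^j}\,\Big\|\,Q\Bigr)\le M^{-1}e^{CT\sigma^2}.$$
This is at most 1 when $\sigma^2=cH/T$. Some realization has the same bound, which proves $\mathcal R(\mu)\ge cH/T$ for $N=1$.

*Step 4: at most three records.* Choose $n=\lfloor H/8\rfloor$ disjoint pairs $(t,t+1)$ within the averaging range. Let the pairs $(\xi_t,\xi_{t+1})$ be independent, and let all other indicators be independent Bernoulli$(p)$. Any positive law for a pair defines a calendar, because $\xi_t=1$ exactly when $A_{t+1}=1$. The difference between the hazards at ages 1 and 2 at time $t+1$ is $\operatorname{Cov}(\xi_t,\xi_{t+1})/\operatorname{Var}(\xi_t)$.

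For a small fixed $\sigma$, let $R_s$ be the law of a pair with
$$\mathbb E\xi_t=\mathbb E\xi_{t+1}=p+\sigma s,\qquad\mathbb E(\xi_t-p)(\xi_{t+1}-p)=\sigma^2 .$$
It is affine in $s$ and has covariance $\sigma^2(1-s^2)$. Following Canonne et al. (2018), draw $s$ independently for each pair from one of two distributions:

- $s=\pm1$, each with probability $1/2$;
- $s=0,2,-2$, with probabilities $3/4,1/8,1/8$.

Their first three moments agree. Since $R_s^{\otimes N}$ has degree at most $N$ in $s$, the two data laws coincide for $N\le3$. The first prior gives Markov calendars, and the second gives $\Delta^2\ge cn/T$. There are $2^n+3^n\le e^H$ calendars in all.

*Step 5: any fixed number of records.* Tile the window with $n\asymp T$ pairs. Give the $j$-th pair means $p$ and covariance $\epsilon s_j$, where $s_j=\pm1$, so that $\Delta\ge c\epsilon$. Let $\mathcal L_s$ be the likelihood ratio of the $N$ records against independent Bernoulli$(p)$ indicators. With $v=\{p(1-p)\}^{-2}$,
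$$\mathbb E_0\mathcal L_s\mathcal L_{s'}=\prod_j(1+v\epsilon^2s_js_j')^N\le\exp\Bigl(Nv\epsilon^2\sum_js_js_j'\Bigr).$$
A mixture over $M$ independent uniform sign vectors therefore has expected $\chi^2$-divergence at most
$$M^{-1}e^{CT\epsilon^2}+e^{CT\epsilon^4}-1 .$$
This is at most 1 for $\epsilon^2=c\min(H/T,T^{-1/2})$, which completes the proof of Theorem 1. ∎

### B.3 Proof of Corollary 1

Let $x_t(a)$ and $x_t'(a)$ be the probabilities of being at $(k,a)$ at time $t$ and then leaving or staying, respectively. The submodel gives
$$e^{\beta_k(a)}=\frac{\operatorname{ave}x_t(a)x_t'(1)}{\operatorname{ave}x_t'(a)x_t(1)}.$$
Both averages are of bilinear forms in $\pi_t$, and both lie in $[c,1]$. Appendix B.1 applies to any bilinear form, so truncating the two estimates to $[c,1]$ gives the upper bounds. The calendars of Steps 1–3 belong to the submodel, with $|\beta_k(2)|$ of the same order as the hazard difference. This gives the lower bounds. ∎

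## Appendix C. Proof of the zero-entropy theorem

*Step 1: the estimator.* Let $J=\lfloor(\log T)^{1/4}\rfloor$. A codebook consists of $M\le J$ blocks of $b\le J$ vectors, with entries in $\{0,1/J,\dots,1\}$. There are $n_T\le\exp(CJ^2\log J)=T^{o(1)}$ codebooks. In (2), use all concatenations of blocks from one codebook, with
$$L(p)=\lceil T/b\rceil\log M+\log n_T .$$
These weights satisfy the summability condition. For each codebook, the minimizer assigns every data block to its nearest codeword, so the total cost is $T^{1+o(1)}$.

*Step 2: approximation.* By forgetting, $\pi_t$ is within $C\gamma^j$ of the window law obtained by starting at $(S_{t-j},A_{t-j})=(1,1)$. That law is a polynomial in finitely many entries of $q_{t-j},\dots,q_t$, and hence is Lipschitz for the metric $d$.

Take $q'$ from the definition of zero entropy, with tolerance $\epsilon$. Its block length $b$ may be replaced by any multiple. Evaluate the polynomial at $q'$, put zero in the first $j$ positions of each block, and round to the grid. For all large $T$, the result is a candidate with at most $e^{\epsilon b}$ codewords. The quantity $\rho$ of Lemma 3 thus satisfies
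$$\limsup_T\rho/T\le C\gamma^j+C_j\epsilon+Cj/b+\epsilon .$$
Choose $j$ large, then $\epsilon$ small, then $b$ large. It follows that $\mathbb E\|\hat\pi-\pi\|^2=o(T)$.

Project each $\hat\pi_t$ onto the convex set of probability vectors with entries at least $\delta'=\delta^{r+2}$. This set contains $\pi_t$, so the error does not increase. Let $\hat q_t(\cdot\mid k,a)$, for $a\le r$, be the resulting conditional laws. They are Lipschitz functions on this set, which proves (a). Their entries are at least $\delta'$.

*Step 3: clustering.* Extend $\hat q_t$ constantly to ages above $r$, and use uniform laws at the finitely many boundary times. Put $\ell_t(k)=f_k(Y_t;\theta)/\sum_hf_h(Y_t;\theta)$. Apart from an initial factor, the posterior of the state path is proportional to $\prod_t\ell_t(s_t)$ times transition factors in $[\delta',1]$, each involving $r+1$ consecutive states. The fitted posterior has the same form.

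A block of $r$ consecutive states enters at most $2r$ transition factors. Its conditional law given all other states therefore dominates $(\delta')^{2r}\bigotimes_t\ell_t$. The blocks form a Markov chain in either time direction, and this bound is a Doeblin condition for both. Hence fixing the states beyond distance $w$ from $t$ changes the posterior marginal at $t$ by at most $C\gamma_1^w$, for some $\gamma_1<1$ and uniformly in the data.

With those states fixed, the marginal is a ratio of polynomials in the nearby $q_s$ and $\ell_s$. Its denominator is bounded below, because each $\ell_s$ sums to one. Away from the boundary, the true and fitted marginals thus differ by at most
$$C\gamma_1^w+C_w\sum_{|s-t|\le w+r}\bigl(\|\hat q_s-q_s\|+\|\hat\ell_s-\ell_s\|\bigr),$$
where only ages up to $r$ enter the first norm.

The expected time average of the sum tends to zero. For $\hat q$, this is (a). For $\hat\ell$, it follows from consistency of $\hat\theta$ and dominated convergence, applied to the supremum over a shrinking neighborhood of $\theta$. Given the data, the excess error probability is at most twice the largest difference between the marginals. Letting $T\to\infty$ and then $w\to\infty$ proves (b).

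*Step 4: positive entropy.* Use the construction of Step 4 in Appendix B.2, with one pair in each block of length $b$. All resulting infinite calendars have entropy at most $(\log3)/b\le h_0$ for large $b$. The two priors give the same law for three infinite records. However,
$$\operatorname{ave}|q_t(1\mid1,1)-q_t(1\mid1,2)|$$
is zero under the first prior and eventually at least $c/b$ under the second. By dominated convergence, no estimator can be consistent for all these calendars. This proves (c). ∎

## Appendix D. Proofs for unrestricted emissions

### D.1 Identification from two records

*Step 1: the number of states.* Let $\Pi_{kh}=\operatorname{ave}\Pr(S_t=k,S_{t+1}=h)$. By persistence, $\Pi$ is diagonally dominant by rows, with margin at least $\delta/2$. Thus $\sigma_K(\Pi)\ge2c_1$, where $c_1=\delta/(4\sqrt K)$. The matrix
$$\Sigma=\operatorname{ave}\mathbb E\,\psi(Y_t)\psi(Y_{t+1})^\top=\Phi\Pi\Phi^\top$$
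has rank $K$ and $\sigma_K(\Sigma)\ge c$. By Lemma 2, its empirical version $\widehat\Sigma$ has error $O_P(T^{-1/2})$. Counting the singular values of $\widehat\Sigma$ above $T^{-1/4}$ therefore estimates $K$ consistently.

*Step 2: an equation that survives time averaging.* Let $P_t$ be the transition matrix and $w_t$ the law of $S_t$. For $u\in\mathbb R^m$ and $x=\Phi^\top u$, define
$$M_t(u)=\mathbb E\bigl[\psi(Y_{t-1})\langle u,\psi(Y_t)\rangle\psi(Y_{t+1})^\top\bigr]=\Phi\operatorname{diag}(w_{t-1})P_{t-1}\operatorname{diag}(x)P_t\Phi^\top$$
and $W(u)=\operatorname{ave}\Lambda^2M_t(u)$. If $x$ has only one nonzero entry, then $W(u)=0$. We claim that
$$\|W(u)\|\ge c|x_kx_h|,\tag{D.1}$$
where $x_k$ and $x_h$ are the two entries of largest modulus.

Put $I=\{k,h\}$. By the Cauchy–Binet formula, the $(I,I)$ minor of $P_{t-1}\operatorname{diag}(x)P_t$ is
$$\sum_{|I'|=2}(\Lambda^2P_{t-1})_{II'}\Bigl(\prod_{j\in I'}x_j\Bigr)(\Lambda^2P_t)_{I'I}.$$
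For any stochastic matrix $P$ with diagonal entries at least $3/4$,
$$(\Lambda^2P)_{II}\ge\tfrac12,\qquad\sum_{I'\ne I}|(\Lambda^2P)_{II'}|\le1-P_{kk}P_{hh}\le\tfrac7{16},\qquad\max_{I'\ne I}|(\Lambda^2P)_{I'I}|\le\tfrac14 .$$
The last bound holds because such a minor is a difference of two nonnegative products, each containing an off-diagonal entry.

At every $t$, the displayed sum therefore has the sign of $x_kx_h$, and modulus at least $(1/4-7/64)|x_kx_h|$. No cancellation occurs in the time average. Since $w_{t-1}\ge\delta$ entrywise and $\Lambda^2\Phi$ has smallest singular value at least $\kappa^2$, (D.1) follows.

*Step 3: estimation.* By replication, two records estimate the coefficients of the quadratic map $W$ with error $O_P(T^{-1/2})$. Consider the $K\times m$ matrices $\mathsf G$, with rows $u_k^\top$, that satisfy
$$\|\mathsf G\|\le C,\qquad\sum_ku_k=(1,0,\dots,0)^\top,\qquad\sigma_K(\mathsf G\widehat\Sigma\mathsf G^\top)\ge c_1 .$$
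Let $\widehat{\mathsf G}$ minimize $\sum_k\|\widehat W(u_k)\|$ over this set.

A left inverse of $\Phi$ is feasible with probability tending to one. Indeed, the first row of the pseudoinverse can be corrected to meet the second constraint, and the correction annihilates $\Phi$ because $\psi_1\equiv1$. Hence $\sum_k\|W(\hat u_k)\|=O_P(T^{-1/2})$.

The matrix $X=\widehat{\mathsf G}\Phi$ is bounded and has column sums one. By the third constraint, $\sigma_K(X)\ge c$ with probability tending to one. Each row of $X$ then has an entry of modulus at least $c$, and (D.1) makes its other entries $O_P(T^{-1/2})$. The bound on $\sigma_K(X)$ places the large entries in different columns. The column sums now show that $X$ is a permutation matrix up to $O_P(T^{-1/2})$.

Finally,
$$\operatorname{ave}\mathbb E\bigl[\mathbf 1_E(Y_t)\psi(Y_{t+1})^\top\bigr]=(F_1(E),\dots,F_K(E))\,\Pi\Phi^\top .$$
Multiply its empirical version on the right by $\widehat{\mathsf G}^\top(\widehat{\mathsf G}\widehat\Sigma\widehat{\mathsf G}^\top)^{-1}$. The result is $(F_1(E),\dots,F_K(E))X^{-1}+O_P(T^{-1/2})$, which proves Theorem 3(a). ∎

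### D.2 Non-identification from one record

Code the states as $\pm1$, and write the emissions as $\bar F\pm F_d$. Take a stationary symmetric chain with $\mathbb ES_tS_{t+1}=\nu\in(1/2,1-2\delta)$. For small $\sigma>0$, put $\varrho^2=1-\sigma^2$, and consider the emissions $\bar F\pm\varrho F_d$.

Given independent signs $\eta_t$, let $S'$ be the symmetric inhomogeneous chain with uniform initial law and
$$\mathbb E(S_t'S_{t+1}'\mid\eta)=\nu\varrho^{-2}(1+\sigma\eta_t)(1-\sigma\eta_{t+1}).$$
For small $\sigma$, it is persistent and satisfies (A1).

For a set $I$ of even size, $\prod_{t\in I}S_t'=\prod_{t\in J}S_t'S_{t+1}'$, where $J$ consists of $|I|/2$ maximal intervals. Thus $n(J)=|J|-|I|/2$, and (B.1) gives
$$\mathbb E\prod_{t\in I}S_t'=(\nu\varrho^{-2})^{|J|}\varrho^{2n(J)}=\varrho^{-|I|}\,\mathbb E\prod_{t\in I}S_t .$$
Odd moments vanish in both models. Expanding the tensor products now shows that
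$$\mathbb E\bigotimes_t(\bar F+\varrho S_t'F_d)=\mathbb E\bigotimes_t(\bar F+S_tF_d),$$
which proves Theorem 3(b). ∎

### D.3 The four-record test

*Step 1: the statistic.* In the definition of $M_t(u)$, replace the outer features by
$$\bigotimes_{s=t-r-1}^{t-1}\psi(Y_s)\qquad\text{and}\qquad\bigotimes_{s=t+1}^{t+r}\psi(Y_s).$$
Let $W_t$ be the linear map on symmetric $m\times m$ matrices with $W_t(uu^\top)=\Lambda^2M_t(u)$, and put $\Omega=\operatorname{ave}W_t^\ast W_t$. Its entries have degree four in window expectations. Replication gives a symmetric estimator with mean squared error $O(1/T)$. Let $n_K=K(K-1)/2+1$. We reject when the $n_K$-th largest eigenvalue of this estimator exceeds $T^{-1/4}$.

Let $M^\circ_{t,k}$ be the matrix of joint probabilities of the past latent word, the event $S_t=k$ and the future latent word. Define the linear map $W_t^\circ$ by $W_t^\circ(xx^\top)=\Lambda^2\sum_kx_kM^\circ_{t,k}$. The observed and latent matrices differ by tensor powers of $\Phi$ on the left and right. Hence (A2) gives
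$$\|W_t(U)\|\asymp\|W_t^\circ(\Phi^\top U\Phi)\|.\tag{D.2}$$

*Step 2: Markov calendars.* Each $M^\circ_{t,k}$ has rank one, so every $W_t^\circ$ annihilates all diagonal matrices. Thus $\operatorname{rank}\Omega\le K(K-1)/2$. By Weyl's inequality, the rejection probability tends to zero uniformly.

*Step 3: alternatives.* Fix $k\ne h$. Aggregate the rows of $\sum_jx_jM^\circ_{t,j}$ into the events $(S_{t-1},A_{t-1})=(k,a)$, $a\le r$, and divide by their probabilities, which are bounded below. Aggregate the columns with $S_{t+1}=h$ according to the truncated remaining sojourn. Splitting according to $S_t$ gives the matrix
$$\{\alpha x_ky+\omega(x)z\}\,b_1^\top+\alpha'x_h\,z\,b_2^\top .$$
Here $y,z$ refer to state $k$, the vectors $b_1,b_2$ refer to state $h$, and
$$\alpha=p_t^\ast(k,h),\qquad\alpha'=p_{t-1}^\ast(k,h)\,q_t(h\mid h,1),\qquad\omega(x)=\sum_{j\ne k,h}x_j\,p^\ast_{t-1}(k,j)\,q_t(h\mid j,1).$$
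The second compound of this matrix is $\alpha\alpha'x_kx_h(y\wedge z)(b_1\wedge b_2)^\top$, and $\alpha\alpha'\ge\delta^3$. By linearity, every symmetric $X$ satisfies
$$\|W_t^\circ(X)\|^2\ge cX_{kh}^2\,D_t^-(k)D_t^+(h).$$
Similarly, aggregating the rows of $M^\circ_{t,1}$ into the events $A_t=1$ and $A_t=2$ gives
$$\|W_t^\circ(e_1e_1^\top)\|^2\ge cD^+_{t-1}(1).$$

Write $|X|_\ast^2=\operatorname{ave}\|W_t^\circ(X)\|^2$, and let $X=X_0+se_1e_1^\top$, where $X_0$ has zero diagonal. Since $D^-$ is bounded, (4) implies, for large $T$,
$$|X|_\ast\ge c\sqrt\epsilon\,\|X_0\|,\qquad|X|_\ast\ge c\sqrt\epsilon\,|s|-C\|X_0\|.$$
Hence $|X|_\ast\ge c\epsilon\|X\|$ on a subspace of dimension $n_K$. The map $U\mapsto\Phi^\top U\Phi$ has a bounded right inverse, so by (D.2) the $n_K$-th eigenvalue of $\Omega$ is at least $c\epsilon^2$. The power therefore tends to one uniformly.

*Step 4: three records.* Apply Step 4 of Appendix B.2 to all pairs $(2j-1,2j)$. Under the second prior, the hazards at ages 1 and 2 differ by at least $c$ at even times, and the hazards do not depend on age at odd times. At each odd $t$, it follows that $D_t^+(h)\ge c$ and
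$$|y_1z_2-y_2z_1|=\lambda_t(k,2)\,|z_2-z_1|\ge c .$$
Thus (4) holds for small $\epsilon$, although the law of three records equals a mixture over Markov calendars. This proves Theorem 3(c). ∎

### D.4 Drifting emissions

*Step 1: the excess memory.* For a Markov calendar, conditioning on $S_t$ writes $V_t$ as a sum of $K$ matrices of rank one. Hence $\Gamma=0$.

For a persistent semi-Markov calendar, the matrix $P_{jh}=q_t(h\mid j,1)$ is diagonally dominant, with $|\det P|\ge2^{-K}$. Write
$$q_t(\cdot\mid1,2)-q_t(\cdot\mid1,1)=\sum_jx_jP_{j\cdot}.$$
Then $\sum_jx_j=0$ and $\sum_j|x_j|\ge g_t$, so $|x_h|\ge cg_t$ for some $h\ne1$.

Form a $(K+1)\times(K+1)$ matrix of conditional expectations. Its rows condition on $(S_t,A_t)=(j,1)$, $j\in[K]$, and on $(S_t,A_t)=(1,2)$. Its columns correspond to $\mathbf 1\{S_{t+1}=j\}$, $j\in[K]$, and to
$$\mathbf 1\{S_{t+1}=h\}\bigl[\mathbf 1\{S_{t+2}=h\}-q_{t+1}(h\mid h,1)\bigr].$$
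The last column vanishes except in row $(h,1)$, where its modulus is at least $3g_{t+1}/4$. Expanding along this column shows that the determinant has modulus at least
$$\tfrac34g_{t+1}|x_h||\det P|\ge cg_tg_{t+1}.$$
By (A1) and (A2), the matrix is obtained from $V_t$ by bounded left and right multiplications. The Cauchy–Binet formula proves Theorem 4(a). Part (b) follows by replication, since $\|\Lambda^{K+1}V_t\|^2$ has degree $2K+2$.

*Step 2: a moment identity.* Let $N=2K+1$. Let $\mathcal U$ be the polytope of laws on $[K]^5$ whose successive conditional probabilities are all at least $\delta$. The uniform law lies in its interior.

Consider five-step $K$-state HMMs with outputs in $[K]$. Choose a small open set of their parameters, with nearly uniform initial law and transitions, and with five emission matrices close to the identity. Their output laws lie in the interior of $\mathcal U$. Let $\nu_0$ be the distribution of the output law $R$ under the uniform prior on this parameter set. We claim that
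$$m_0=\int R^{\otimes N}d\nu_0(R)$$
lies in the relative interior of the convex hull of $\{R^{\otimes N}:R\in\mathcal U\}$.

Otherwise, a supporting hyperplane gives a nonzero homogeneous polynomial $f$ of degree $N$ with $f\ge0$ on $\mathcal U$ and $\int f\,d\nu_0=0$. Then $f$ and its gradient vanish at the output laws of an open set of HMM parameters. These are polynomial identities, so they hold for all parameters, including identity transition matrices and signed initial weights. By homogeneity, $f$ and its gradient vanish on every linear combination of $K$ product laws.

Suppose that this holds for combinations of $n\ge K$ product laws. For product laws $R_1,\dots,R_{n+1}$, the polynomial $f(\sum_jx_jR_j)$ is then divisible by $\prod_jx_j^2$. This product has degree $2n+2>N$, so the polynomial is zero. Combinations of $n+1$ nearly uniform product laws, with positive weights, lie in the interior of the cone over $\mathcal U$. They are thus local minima of $f$. The gradient vanishes there, and hence, by polynomial identity, on all combinations of $n+1$ product laws. Since product laws span the whole space, induction gives $f=0$. This contradiction proves the claim.

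*Step 3: the two priors.* Choose $R_\ast\in\mathcal U$ whose $K^3\times K^2$ matrix has rank greater than $K$. By the claim, there is a prior $\nu_1$ on $\mathcal U$ with an atom at $R_\ast$ and $\int R^{\otimes N}d\nu_1=m_0$.

Divide time into blocks of five. Draw the block laws independently from $\nu_0$, or independently from $\nu_1$, and make the blocks of each record independent. Pass the resulting letters through fixed emissions that satisfy (A2) strictly. The two data laws are identical.

The first prior is supported on Markov calendars with drifting emissions, which satisfy (A2) when the parameter set is small enough. The second is supported on extended calendars. Under it, a positive fraction of the blocks have law $R_\ast$ with probability tending to one, and then $\Gamma\ge\epsilon$ for a fixed $\epsilon>0$. No test can therefore have uniformly vanishing errors, which proves Theorem 4(c). ∎
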